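\documentclass[10pt]{amsart}
\usepackage{amssymb}
\renewcommand{\k}{\mathbb K}
\newcommand{\s}{\sigma}
\renewcommand{\d}{\delta}
\newcommand{\D}{\Delta}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\chr}{char}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted tensor products of polynomial rings]{Classification, Koszulity and Artin--Schelter regularity of graded twisted tensor products of $\k[x_1,\dots,x_n]$ and $\k[z]$}
\author{Claude}
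\date{Autonomous unpublished manuscript}
\keywords{Twisted tensor products, quadratic algebras, Koszul algebras, Artin--Schelter regular algebras}
\subjclass[2020]{16S37, 16S38}

\begin{abstract}
Let $\k$ be any field. We classify the quadratic twisted tensor products of $\k[x_1,\dots,x_n]$ and $\k[z]$ for every $n$. When $n=2$, the list includes a family that is missing from the classification of Conner and Goetz. We then decide which graded twisted tensor products of these algebras, quadratic or not, are Koszul and which are Artin--Schelter regular.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field, let $R=\k[x_1,\dots,x_n]$ and put $V=R_1$. A \emph{graded twisted tensor product} of $R$ and $\k[z]$, in the sense of \v{C}ap, Schichl and Van\v{z}ura \cite{Cap}, is a graded algebra $T\supseteq R$ with an element $z\in T_1$ whose powers form a basis of $T$ as a left $R$-module. In such an algebra
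\[
zv=\d_0(v)+\s(v)z+f(v)z^2\qquad (v\in V) \tag{\textdagger}\label{tau}
\]
for unique linear maps $\d_0:V\to R_2$, $\s:V\to V$ and $f:V\to \k$. If $f=0$, then $T$ is an Ore extension. If $f\ne0$, then $T$ need not be quadratic, and it may be quadratic without being Koszul.

Conner and Goetz began the study of these algebras in \cite{CG1}. In \cite{CG2}, working over an algebraically closed field, they gave classifications of the quadratic ones for $n=1$ and $n=2$, together with criteria for Koszulity and Artin--Schelter (AS) regularity. (Our references to \cite{CG2} are to its arXiv version.) Bances and Valqui \cite{BV} treated $n=1$ without the quadratic hypothesis, and obtained a nearly complete list. We know of no classification for $n\ge3$. This paper solves the following two problems.

\begin{problem}\label{prob1}
Classify the quadratic twisted tensor products of $R$ and $\k[z]$, for every $n$ and over every field.
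\end{problem}

\begin{problem}\label{prob2}
Among all graded twisted tensor products of $R$ and $\k[z]$, find those that are Koszul and those that are AS-regular.
\end{problem}

Suppose $f\neq0$. Put $W=\ker f$, choose $x\in V$ with $f(x)=1$, and let $w=z-x$. Then \eqref{tau} is equivalent to relations
\[
wy=\s(y)w+\d(y)\quad(y\in W),\qquad w^2=sw+p, \tag{\textdaggerdbl}\label{rel}
\]
where $\d:W\to R_2$ is linear, $s\in V$ and $p\in R_2$. We distinguish five types:
\begin{enumerate}
\item \emph{Ore type}: $f=0$;
\item \emph{split type}: $\s(W)\not\subseteq W$;
\item \emph{elliptic type}: $\s(W)\subseteq W$ and $\d(W)\not\subseteq WR$;
\item \emph{reducible type}: $\s(W)\subseteq W$, $\d(W)\subseteq WR$, and $s\notin W$ or $p\notin WR$;
\item \emph{exceptional type}: $\s(W)\subseteq W$, $\d(W)\subseteq WR$, $s\in W$ and $p\in WR$.
\end{enumerate}
Types (1), (3) and (4) extend the types of the same names in \cite{CG2}. Section \ref{sec:class} solves Problem \ref{prob1}. We state the answer here in coordinates when $\chr\k\ne2$. Characteristic $2$, which has two further families, is included in Section \ref{sec:class}.

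\begin{thm}[Theorems \ref{split}, \ref{reducible}, \ref{elliptic} and \ref{class}]\label{introClass}
A graded twisted tensor product $T$ of $R$ and $\k[z]$ is quadratic if and only if it is not of exceptional type.

Suppose $\chr\k\ne2$, $f\ne0$ and $T$ is quadratic. For a suitable $x$ and a suitable basis $y_1,\dots,y_m$ of $W$, the relations \eqref{rel} are given by one of the following lines, where $wy_i=y_iw$ whenever $wy_i$ is not specified.
\[
\begin{array}{lll}
\text{Reducible:} & & w^2=sw+p;\\
 & wy_i=uy_i\quad (i\le r), & w^2=sw+u(u-s);\\
 & wy_i=-y_iw\quad (i\le r), & w^2=p;\\
 & wy_1+y_1w=c, & w^2=p.\\[2pt]
\text{Elliptic:} & wy_1+y_1w=q, & w^2=hy_1^2+c.\\[2pt]
\text{Split:} & wy=\s(y)w\quad(y\in W), & w^2=0;\\
 & wy=\pi(y)w\quad(y\in W), & w^2=sw.
\end{array}
\]
Here $s,u\in V$, $p\in R_2$, $q\in R_2\setminus WR$, $h\in\k$, $1\le r\le m$, and $c$ is a quadratic form in $y_2,\dots,y_m$. The linear maps $\s:W\to V$ and $\pi:V\to V$ do not preserve $W$, and in the last line $\pi^2=\pi$ and $\pi(s)=s\neq0$. In the reducible lines, the relation for $w^2$ is admissible modulo $W$ (Definition \ref{adm}). Conversely, all such data define quadratic twisted tensor products, with $z=w+x$.
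\end{thm}

The split type already occurs for $n=2$. For instance,
\[
zx=x^2-xz+z^2,\qquad zy=-x^2+xy+xz
\]
defines a quadratic twisted tensor product of $\k[x,y]$ and $\k[z]$. It is not covered by \cite[Theorem 1.4]{CG2}, so Theorem \ref{introClass} corrects that result as well as extending it. See Example \ref{missing}.

Both parts of Problem \ref{prob2} are decided by one quotient of $T$. Let $U$ be the largest subspace of $V$ for which $UT$ is a two-sided ideal. We call $B=T/UT$ the \emph{core} of $T$. The next theorem is proved in Section \ref{sec:koszul}.

\begin{thm}[Theorem \ref{koszul}, Corollary \ref{koszulList}]
For any graded twisted tensor product $T$ of $R$ and $\k[z]$, the following are equivalent:
\begin{enumerate}
\item $T$ is Koszul;
\item $T$ has finite global dimension;
\item no nonzero element of $B_1$ has square zero.
\end{enumerate}
These conditions always hold in Ore and reducible type, and never hold in exceptional type. In split type they hold if and only if $s\notin W$. For the elliptic algebras of Theorem \ref{introClass} they hold if and only if $h\neq0$.
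\end{thm}

In Section \ref{sec:AS} we obtain a similar test for regularity.

\begin{thm}[Theorem \ref{AS}]
A graded twisted tensor product $T$ of $R$ and $\k[z]$ is AS-regular if and only if $\s$ is injective on $U$ and the product of two nonzero elements of $B_1$ is never zero. Equivalently, one of the following holds:
\begin{enumerate}
\item $T$ is of Ore type and $\s$ is invertible;
\item $T$ is of reducible type, $\s|_W$ is invertible and $p\notin WR$;
\item $T$ is of elliptic type and Koszul.
\end{enumerate}
\end{thm}

We do not list the algebras of exceptional type individually. They include the non-quadratic algebras of \cite{BV}, and for $n\ge2$ they depend on infinitely many parameters even when the core is fixed (Example \ref{infinite}). Passing to opposite algebras turns each of our results into one about twisted tensor products of $\k[z]$ and $R$ in that order.

\section{Preliminaries}

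Graded algebras are connected and locally finite. For a subspace $W\subseteq V$, we write $\k[W]$ for the subalgebra of $R$ generated by $W$, and $S^2W$ for its degree $2$ part. We regard elements of $\k[W]$ as polynomial functions on $W^*$. If $\Gamma$ is generated in degree $1$, then $\Gamma^!$ denotes the dual of the quadratic algebra defined by the quadratic relations of $\Gamma$.

\subsection{Twisted tensor products}
Unless we say otherwise, \emph{twisted tensor product} means graded twisted tensor product of $R$ and $\k[z]$. Its Hilbert series is $(1-t)^{-n-1}$. Its quadratic relations are spanned by the commutators of $R$ and the relations \eqref{tau}. Homogeneous elements form a left $R$-basis of $T$ if and only if their images form a $\k$-basis of $T/VT$.

Following \cite{CG2}, an isomorphism of twisted tensor products is a graded algebra isomorphism that preserves $R$ and $\k[z]$. Thus two quadratic twisted tensor products are isomorphic exactly when their triples $(\d_0,\s,f)$ lie in one orbit of $GL(V)\times\k^*$.

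\subsection{Koszul and AS-regular algebras}
A graded algebra $\Gamma$ is \emph{Koszul} if $\Ext^i_\Gamma(\k,\k)$ lies in internal degree $i$ for all $i$. It is \emph{AS-regular} of dimension $d$ \cite{AS} if it has global dimension $d$ and finite GK dimension, and $\Ext^i_\Gamma(\k,\Gamma)$ is zero for $i\neq d$ and one-dimensional for $i=d$. These conditions are left-right symmetric, and we compute $\Ext$ with right modules. We use Bergman's diamond lemma \cite{Berg} and the following facts.

\begin{enumerate}
\item[(F1)] The diagonal part of $\Ext_\Gamma(\k,\k)$ is $\Gamma^!$. If $\Gamma$ is Koszul, then so is $\Gamma^!$, and the Hilbert series satisfy $H_\Gamma(t)H_{\Gamma^!}(-t)=1$. An algebra with a quadratic Gr\"obner basis is Koszul. See \cite[Chapters 1, 2 and 4]{PP}.
\item[(F2)] A Koszul algebra of finite global dimension and finite GK dimension is AS-regular if and only if $\Gamma^!$ is Frobenius \cite[Proposition 5.10]{Smith}.
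\item[(F3)] The quotient of a polynomial ring in $n$ variables by $n$ quadrics with no nontrivial common zero over $\overline\k$ is a complete intersection. It is Frobenius with Hilbert series $(1+t)^n$, and it is Koszul by \cite{Tate}.
\end{enumerate}

\subsection{The case $n=1$}
For $\alpha,\beta\in\k$, let $C(\alpha,\beta)=\k\la x,w\ra/\la w^2-\alpha xw-\beta x^2\ra$.

\begin{defn}\label{adm}
The pair $(\alpha,\beta)$, or the relation $w^2=\alpha xw+\beta x^2$, is \emph{admissible} if the second entry of
\[
\begin{bmatrix}-1-\alpha&1\\ \beta-\alpha-1&1\end{bmatrix}^i\begin{bmatrix}1\\1\end{bmatrix}
\]
is nonzero for every $i\geq0$.
\end{defn}

A pair $(0,\beta)$ is admissible if and only if $\beta\ne0$.

\begin{lemma}\label{plane}
Let $(\alpha,\beta)\neq(0,0)$ and $C=C(\alpha,\beta)$.
\begin{enumerate}
\item Over $\overline\k$ there is a basis $a,b$ of $C_1$ in which the relation has the form $ab=\mu ba+\nu b^2$. Hence $C$ is Koszul, with Hilbert series $(1-t)^{-2}$.
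\item $C$ is AS-regular if and only if $\beta\neq0$, if and only if the product of two nonzero elements of $C_1$ is never zero.
\item $C$ is a twisted tensor product of $\k[x]$ and $\k[z]$, with $z=w+x$, if and only if $(\alpha,\beta)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation is not a multiple of a square, so (1) follows from the normal forms for one quadratic relation recalled in \cite[Section 3.2]{CG2}. As a tensor, the relation has rank two exactly when $\beta\ne0$, and this is also the condition for $C^!$ to be Frobenius. This gives (2). In terms of $z$, the relation reads $zx=(1+\alpha-\beta)x^2-(1+\alpha)xz+z^2$. So (3) is \cite[Theorem 3.4]{CG2}, since neither condition is affected by extending the field.
\end{proof}

\section{Quadratic twisted tensor products of $\k[x_1,\dots,x_n]$ and $\k[z]$}\label{sec:class}

Let $W\subseteq V$ be a subspace, and let $\s:W\to V$ and $\d:W\to R_2$ be linear. We extend $\s$ to an algebra homomorphism $\k[W]\to R$, and we put $\D(y)=y-\s(y)$ for $y\in W$. The map $\d$ extends to a $\s$-derivation $\k[W]\to R$, meaning that $\d(rr')=\s(r)\d(r')+\d(r)r'$, if and only if
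\begin{equation}\label{der}
\d(y)\D(y')=\d(y')\D(y)\qquad(y,y'\in W).
\end{equation}

\begin{lemma}\label{tri}
Condition \eqref{der} holds if and only if one of the following mutually exclusive cases occurs.
\begin{enumerate}
\item[(a)] $\d=u\D$ for some $u\in V$. We then call $\d$ \emph{inner}.
\item[(b)] $\D(y)=g(y)v$ and $\d(y)=g(y)q$, where $0\ne g\in W^*$, $0\ne v\in V$ and $q\in R_2\setminus vV$.
\item[(c)] $\D=0$ and $\d\neq0$.
\end{enumerate}
In case {\rm(b)}, $\d(r)=q(r-\s(r))/v$ for all $r\in\k[W]$.
\end{lemma}

\begin{proof}
Each case implies \eqref{der}. Conversely, assume \eqref{der}. If $\D=0$, we are in case (a) or (c). Otherwise choose $y_1$ with $v=\D(y_1)\ne0$ and put $q=\d(y_1)$. Then $v\d(y)=q\D(y)$ for all $y\in W$. If $v$ divides $q$, we get (a). If not, then the prime $v$ divides every $\D(y)$, and we get (b). The last formula holds because both sides are $\s$-derivations and they agree on $W$.
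\end{proof}

\subsection{The Ore-type case}
If $f=0$, then \eqref{tau} gives $zR\subseteq Rz+R$. As in \cite[Proposition 4.2]{CG2}, $T$ is then the Ore extension $R[z;\s,\d_0]$, which is quadratic. Conversely, every graded Ore extension with $\deg z=1$ is a twisted tensor product. The possible pairs $(\s,\d_0)$ are listed by Lemma \ref{tri} with $W=V$.

\subsection{A change of generator}
For the rest of this section $f\neq0$, and $W$, $x$, $w$ are as in the Introduction. Substituting $z=w+x$ in \eqref{tau} gives \eqref{rel}, with
\[
\d=\d_0-x\D\ \text{ on }W,\qquad s=-x-\s(x),\qquad p=-x\s(x)-\d_0(x).
\]
(A similar substitution is used for the elliptic algebras in \cite[Lemma 5.2]{CG2}.) From now on $\s$ means $\s|_W$. Comparing $wyy'$ with $wy'y$ shows that \eqref{der} holds, so $wr=\s(r)w+\d(r)$ for all $r\in\k[W]$.

We may replace $x$ by $x+u$ for any $u\in W$, keeping $z$ fixed. We call this \emph{moving $x$ by $u$}. It replaces $w$ by $w-u$, fixes $\s$, and replaces $\d,s,p$ by
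\begin{equation}\label{move}
\d'=\d-u\D,\qquad s'=s-u-\s(u),\qquad p'=p-\d(u)+u^2+s'u.
\end{equation}
It follows that the type of $T$ does not depend on $x$, and is an isomorphism invariant.

Given a hyperplane $W\subset V$, a vector $x\notin W$ and data $\s,\d,s,p$, let $T(\s,\d,s,p)$ be the algebra generated by $R$ and $w$ subject to \eqref{rel}. We equip it with the element $z=w+x$.

Extend $f$ to an algebra homomorphism $R\to\k$. Then $r\equiv f(r)x^d \pmod{WR}$ for $r\in R_d$. Put
\[
\alpha=f(s),\qquad\beta=f(p),\qquad D=f\s\in W^*,\qquad A=f\d\in W^*.
\]
The next lemma is proved by examining the right module $T/VT$. For $n=1$, a recurrence of the same kind appears in \cite[Section 2]{BV}.

\begin{lemma}\label{point}
Let $T$ be a twisted tensor product with $f\ne0$. Then $1,w,wx$ are left linearly independent over $R$. Moreover:
\begin{enumerate}
\item if $D=0$ and $A\neq0$, then $s\in W$;
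\item if $D\neq0$, then $A=0$, and $1,w,wx',wx'^2,\dots$ is a left $R$-basis of $T$ for every $x'\in V\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ be the image of $z^i$ in $T/VT$. Define $f_i\in V^*$ by $e_iv=f_i(v)e_{i+1}$. Then $f_0=0$, $f_1=f$ and $e_iw=(1-f_i(x))e_{i+1}$. The images of $1,w,wx$ are $e_0,e_1,e_2$, which proves the first statement.

Suppose $f_i=\lambda_if$ with $\lambda_i\neq0$, as is the case for $i=1$ with $\lambda_1=1$. Since $R$ is commutative, $f_i(v)f_{i+1}(v')$ is symmetric in $v$ and $v'$. Hence $f_{i+1}=\lambda_{i+1}f$ for some $\lambda_{i+1}\in\k$. Applying the relations \eqref{rel} to $e_i$ gives
\begin{align}
0&=(1-\lambda_{i+1})D+\lambda_{i+1}A,\label{p1}\\
(1-\lambda_i)(1-\lambda_{i+1})&=\lambda_i\bigl((1-\lambda_{i+1})\alpha+\lambda_{i+1}\beta\bigr).\label{p2}
\end{align}
If $D=0\ne A$, then \eqref{p1} gives $\lambda_2=0$, and \eqref{p2} gives $\alpha=0$.

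If $D\ne0$, then \eqref{p1} has at most one solution $\lambda_{i+1}$, and this solution is nonzero. By induction $\lambda_i=\lambda\neq0$ for all $i\ge2$. Equation \eqref{p2} for $i=1$ gives $(1-\lambda)\alpha+\lambda\beta=0$, and for $i=2$ it then gives $(1-\lambda)^2=0$. So $\lambda=1$ and $A=0$. Finally, the image of $wx'^i$ is $f(x')^ie_{i+1}\ne0$.
\end{proof}

\subsection{The split case}

\begin{thm}\label{split}
Let $T$ be a twisted tensor product of split type. After moving $x$, we have $\d=0$, $p=0$, and one of the following:
\begin{enumerate}
\item[(S1)] $s=0$;
\item[(S2)] $s\neq0$, and $\s=\pi|_W$ for an idempotent linear map $\pi:V\to V$ with $\pi(s)=s$.
\end{enumerate}
Conversely, if $\s(W)\not\subseteq W$ and {\rm(S1)} or {\rm(S2)} holds, then $T(\s,0,s,0)$ is a twisted tensor product.
\end{thm}

\begin{proof}
Here $D\neq0$, so $\D\ne0$, and $A=0$ by Lemma \ref{point}.

\emph{Step 1: case {\rm(b)} of Lemma \ref{tri} does not occur.} Suppose it does. Then $v\notin W$, so $\s$ is injective on $W$ and therefore on $\k[W]$. Write $q=uv+c$ with $u\in V$ and $0\ne c\in S^2W$. Since $f(q)=0$, we have $u\in W$. After moving $x$ by $u$, we may assume $q=c$. Choose $y_1$ with $g(y_1)=1$ and put $x'=\s(y_1)\notin W$, so that $wy_1=x'w+c$.

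Define $w_0=w$ and $w_{i+1}=w_ix'-x'w_i$. By Lemma \ref{point}, the elements $1,w_0,w_1,\dots$ form a left $R$-basis of $T$. For $i\geq1$ and $r\in\k[W]$ we have $w_ir=\s(r)w_i$, because $x'$ commutes with $\d(r)$. Checking on the basis, we see that $ay_1-x'a\in R$ for every $a\in T$. Hence, for $i\ge1$,
\[
w_{i+1}w=(w_iw)y_1-w_ic-x'(w_iw)\equiv-\s(c)w_i\pmod R.
\]
So the coefficient of $w_1$ in $w_3w^2$ is $\s(c)^2\neq0$. On the other hand, $w_3R\subseteq\sum_{j\ge3}Rw_j$, so that $w_3(sw+p)\in R+\sum_{j\geq2}Rw_j$. This contradicts $w^2=sw+p$.

\emph{Step 2: necessity.} By Step 1, $\d=u\D$. Then $0=A=-f(u)D$, so $u\in W$. After moving $x$, we have $\d=0$. Choose $y_1\in W$ with $x'=\s(y_1)\notin W$. Let $\pi$ and $\theta$ be the endomorphisms of $R=\k[W][x']$ that extend $\s$ and satisfy $\pi(x')=x'$ and $\theta(x')=y_1$. Since $wx'^iw=w^2y_1^i=sx'^iw+py_1^i$, we get
\begin{equation}\label{wrw}
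wrw=s\pi(r)w+p\theta(r)\qquad(r\in R).
\end{equation}
For $y\in W$ we also have $w\s(y)w=w^2y=s\s(y)w+py$. Therefore
\[
s\,\pi\s(y)=s\,\s(y),\qquad p\,\theta\s(y)=p\,y.
\]

Suppose $p\neq0$. Then $\s$ is injective. By \eqref{wrw}, both $(wx'w)w$ and $wx'sw$ lie in $R+Rw$, and hence so does their difference $wx'p$. Write $p=\sum_jp_jx'^j$ with $p_j\in\k[W]$. Then $wx'p=\sum_j\s(p_j)wx'^{j+1}$, which forces $p=0$, a contradiction.

Thus $p=0$. If $s\neq0$, then $\pi\s=\s$ on $W$, so $\pi^2=\pi$. Also $s\pi(s)w=wsw=w^3=s^2w$, so $\pi(s)=s$.

\emph{Step 3: existence.} Let $L=R\tsr_{\k[W]}R$, where $\k[W]$ acts on the left factor through $\s$. Write $rwr'$ for $r\tsr r'$. Then $L=\bigoplus_iRwx^i$. We make $R\oplus L$ an algebra by using the $R$-bimodule structure of $L$, and by setting $L^2=0$ in case (S1) and
\[
(r_1wr_2)(r_3wr_4)=r_1\,s\,\pi(r_2r_3)\,w\,r_4
\]
in case (S2). This product is well defined because $\pi$ extends $\s$ and $\pi\s=\s$. It is associative because $\pi(rs\pi(r'))=\pi(r)s\pi(r')$. Since $wRw\subseteq Vw+VRw$, we have $z^{i+1}\equiv wx^i$ modulo $V(R\oplus L)$. Hence $R\oplus L$ is a twisted tensor product.

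The algebra $T(\s,0,s,0)$ maps onto $R\oplus L$. It satisfies \eqref{wrw} with $p=0$, so it is spanned as a left $R$-module by $1$ and the $wx^i$. The map is therefore an isomorphism.
\end{proof}

\subsection{The reducible case}
In this subsection and the next, $\s(W)\subseteq W$. Put $\Omega=w^2-sw-p$. Using only the first relations of \eqref{rel}, we find for $y\in W$ that $\Omega y-\s^2(y)\Omega=Z(y)$, where
\begin{equation}\label{Z}
Z(y)=w\d(y)+\bigl(\d\s(y)-s\,\s\D(y)\bigr)w-s\d(y)-p\,(y-\s^2(y)).
\end{equation}
In particular, $Z(y)=0$ in $T$.

\begin{lemma}\label{noninner}
Let $T$ be a twisted tensor product with $\s(W)\subseteq W$, and suppose $\d$ is not inner. In case {\rm(b)} of Lemma \ref{tri} we have $g(v)=2$, and in case {\rm(c)} we have $\chr\k=2$.
\end{lemma}

\begin{proof}
The equation $Z(y)=0$ has the form $w\d(y)=r_1w+r_0$, where $r_0\in R$ and $r_1=s\,\s\D(y)-\d\s(y)$. Comparing $(w\d(y))y$ with $(wy)\d(y)$ gives
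\[
(\d(y)-r_1)\,\d(y)=r_0\D(y).
\]
In case (c) this says $2\d(y)^2=0$. In case (b), take $y$ with $g(y)=1$. Then $\d\s(y)=(1-g(v))q$ and $\s\D(y)\in\k v$. So $v$ divides $(2-g(v))q^2$, and hence $g(v)=2$.
\end{proof}

In both cases of the lemma we have $\s^2=1$, $\s\D=-\D$ and $\d\s=-\d$. Thus \eqref{Z} becomes
\begin{equation}\label{Z2}
Z(y)=w\d(y)-(\d(y)-s\D(y))w-s\d(y).
\end{equation}
If $\d(y)=y'x+c$ with $y'\in W$ and $c\in S^2W$, then the coefficient of $wx$ in $Z(y)$ is $\s(y')$. Hence, when $\d(y)\in WR$, the coefficients of $1,w,wx$ in $Z(y)$ all vanish if and only if
\begin{equation}\label{Z3}
\d(y)\in S^2W,\qquad \s\d(y)=\d(y)-s\D(y),\qquad \d^2(y)=s\d(y).
\end{equation}

\begin{thm}\label{reducible}
Let $T$ be a twisted tensor product of reducible type. Then $(\alpha,\beta)$ is admissible and, after moving $x$, exactly one of the following holds:
\begin{enumerate}
\item[(R1)] $\s=1$ and $\d=0$;
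\item[(R2)] $\s^2=\s\neq1$, $\d=u\D$ and $p=u(u-s)$, for some $u\in V$;
\item[(R3)] $\s^2=1\neq\s$, $\d=0$ and $s=0$;
\item[(R4)] $\D=g(\cdot)v$, $\d=g(\cdot)q$ and $s=(q-\s(q))/v$, where $0\neq g\in W^*$, $0\neq v\in W$, $g(v)=2$ and $q\in S^2W\setminus vW$;
\item[(R5)] $\chr\k=2$, $\s=1$, $s\in W$, and $\d$ is a nonzero derivation of $\k[W]$ with $\d^2=s\d$.
\end{enumerate}
Conversely, if $\s(W)\subseteq W$, $(\alpha,\beta)$ is admissible and one of {\rm(R1)--(R5)} holds, then $T(\s,\d,s,p)$ is a twisted tensor product.
\end{thm}

\begin{proof}
The right ideal $WT$ is two-sided, and $T/WT$ is a twisted tensor product of $\k[x]$ and $\k[z]$. It is a quotient of $C(\alpha,\beta)$, and $(\alpha,\beta)\neq(0,0)$. By Lemma \ref{plane}(1) the two algebras are equal, so $(\alpha,\beta)$ is admissible.

Since $\d(W)\subseteq WR$, the first relations of \eqref{rel} rewrite $Z(y)$ as a left $R$-linear combination of $1,w,wx$. By Lemma \ref{point}, all three coefficients vanish. We now solve these equations.

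Suppose $\d=u\D$. Then $w\d(y)=w\D(y)u=\s\D(y)wu+u^2\D^2(y)$. Using the identities $\D=(1-\s^2)-\s\D$ and $\D^2=(1-\s^2)-2\s\D$, we obtain
\[
Z(y)=\s\D(y)\bigl(wu+(u-s)w-2u^2+su\bigr)+(u^2-su-p)(y-\s^2(y)).
\]
If $\s=1$, there is no condition, and we have (R1). If $\s\ne1$ and $\s\D=0$, the condition is $p=u(u-s)$, and we have (R2). If $\s\D\neq0$, the coefficient of $wx$ forces $u\in W$, and after moving $x$ we have $u=0$. The conditions are then $s=0$ and $p(1-\s^2)=0$. As $(\alpha,\beta)\ne(0,0)$, we have $p\neq0$, which gives (R3).

Suppose $\d$ is not inner. Then Lemma \ref{noninner} applies, and the conditions are \eqref{Z3}. In case (b) they say that $q\in S^2W$, $\s(q)=q-sv$ and $\d(q)=sq$. The last equation follows from the others by Lemma \ref{tri}, so we have (R4). In case (c) they give (R5). Here $s\in W$ because $s\d(y)=\d^2(y)\in\k[W]$ and $\d\ne0$, and the derivations $\d^2$ and $s\d$ agree because they agree on $W$.

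For the converse, let $\widetilde T$ be the algebra generated by $R$ and $w$ subject only to the first relations of \eqref{rel}. The calculations above show that $Z(y)=0$ in $\widetilde T$ in each of the five cases. That is,
\begin{equation}\label{normal}
\Omega y=\s^2(y)\Omega\quad\text{in }\widetilde T\qquad(y\in W).
\end{equation}

We may extend scalars, and choose a basis $a,b$ of $\k x\oplus\k w$ as in Lemma \ref{plane}(1). Let $y_1,\dots,y_{n-1}$ be a basis of $W$, and order words degree-lexicographically with $y_1<\dots<y_{n-1}<b<a$. The relations of $\widetilde T$ rewrite each of $y_jy_i$ ($j>i$), $ay_i$ and $by_i$ as a combination of smaller words that begin with a letter of $W$. The overlaps $ay_jy_i$ and $by_jy_i$ are linear combinations of $xy_jy_i$ and $wy_jy_i$, and they resolve by \eqref{der}. So these rules are confluent.

The reduced form of $\Omega$ has leading word $ab$. Adding the corresponding rule creates only the overlaps $aby_i$. By \eqref{normal}, the old rules reduce $\Omega y_i-\s^2(y_i)\Omega$ to zero, and every word in $\s^2(y_i)\Omega$ is smaller than $aby_i$. Hence these overlaps are resolvable relative to the order, in the sense of \cite{Berg}. Therefore $T'=T(\s,\d,s,p)$ has a basis consisting of the ordered monomials in the $y_i$ followed by $b^ia^j$. Its Hilbert series is $(1-t)^{-n-1}$.

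Finally, $T'/WT'=C(\alpha,\beta)$ is spanned by the $x^iz^j$, by admissibility. By induction on degree, $T'=\sum_jRz^j$. Comparing Hilbert series shows that $R\tsr\k[z]\to T'$ is bijective.
\end{proof}

\subsection{The elliptic case}

\begin{thm}\label{elliptic}
Let $T$ be a twisted tensor product of elliptic type. After moving $x$, there are a decomposition $W=\k y_1\oplus W'$ and an element $q\in R_2\setminus WR$ with $\d(y_1)=q$, $s\in W$ and $p\in S^2W$, such that one of the following holds:
\begin{enumerate}
\item[(E1)] $\D=g(\cdot)v$, $\d=g(\cdot)q$, $s\in W'$ and $\s(p)=p$, where $g\in W^*$, $\ker g=W'$, $0\neq v\in W$ and $g(v)=2$;
\item[(E2)] $\chr\k=2$, $\s=1$, $\d(W')\subseteq S^2W$, $\d^2=s\d$ on $W'$, and $\d(s)=\d(p)=0$.
\end{enumerate}
Conversely, for all such data $T(\s,\d,s,p)$ is a twisted tensor product.
\end{thm}

\begin{proof}
An inner $\d$ would satisfy $\d(W)\subseteq WR$. So Lemma \ref{noninner} applies, and $s\in W$ by Lemma \ref{point}. By \eqref{move}, we can move $x$ so that $p\in WR$, because $A\ne0$. Let $W'=\ker A$ and choose $y_1\in W\setminus W'$. In case (b) we have $W'=\ker g$, and we take $g(y_1)=1$.

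Write $p=p_1x+p_2$ with $p_1\in W$ and $p_2\in S^2W$. The equation $w\cdot w^2=w^2\cdot w$ reads
\[
\s(s)(sw+p)+\d(s)w+\s(p_1)wx+\d(p_1)x+\s(p_2)w+\d(p_2)=(s^2+p)w+sp.
\]
The coefficient of $wx$ gives $p_1=0$. The coefficient of $w$ then gives
\[
\d(s)+\s(p)-p=s\D(s).
\]
Applying $f$, we get $s\in W'$. In case (b) it follows that $\d(s)=0=\D(s)$ and $\s(p)=p$, which is (E1). In case (c) we get $\d(s)=0$, and the coefficient of $1$ gives $\d(p)=0$. The other conditions in (E2) are \eqref{Z3} for $y\in W'$.

For the converse, put $v=0$ in case (E2). The subalgebra $P=\k[W][q]$ of $R$ is a polynomial ring, and $R=P\oplus Px$. Extend $\s$ and $\d$ to $P$ by
\[
\s(q)=q-sv,\qquad\d(q)=sq.
\]
Then $\s$ is an automorphism of $P$, and $\d$ is a $\s$-derivation. Indeed, in case (E1) we have $\d(r)=q(r-\s(r))/v$, and in case (E2) $\d$ is an ordinary derivation.

In the Ore extension $P[w;\s,\d]$, the expression \eqref{Z2} vanishes for $y=y_1$ by the definitions just made, and for $y\in W'$ by hypothesis. So $\Omega$ commutes with $W$. It also commutes with $w$, since $s$ and $p$ do. As $q=wy_1-\s(y_1)w$, the Ore extension is generated by $W$ and $w$. Hence $\Omega$ is central, and
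\[
Q=P[w;\s,\d]/\la\Omega\ra=P\oplus Pw=P\oplus wP
\]
is free of rank two over $P$ on each side.

The relation $wq=\s(q)w+\d(q)$ is the equation $Z(y_1)=0$, so it follows from \eqref{rel}. Therefore $T'=T(\s,\d,s,p)$ is the amalgamated free product $R*_PQ$. The words in which $x$ and $w$ alternate form a basis of $T'$ as a left $P$-module. This is the usual normal form for such products (see \cite{Cohn} and \cite[Section 2.2]{Joh}), and it can be checked as follows. Use the rules that sort the generators of $P$, move them to the left of $x$ and $w$, and rewrite $x^2$ and $w^2$. Order words by degree, then by the number of letters $x$ and $w$, and then lexicographically, with the generators of $P$ smallest. Every overlap involves only the generators of $R$ or only those of $Q$, so it resolves.

Thus $T'$ is a free left $R$-module on the alternating words that do not begin with $x$. Also $P_+T'$ is a two-sided ideal, with quotient $\k\la x,w\ra/\la x^2,w^2\ra$. Hence $(w+x)^i$ is congruent modulo $VT'$ to the alternating word $wxw\cdots$ of length $i$. The powers of $z$ therefore form a left $R$-basis of $T'$.
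\end{proof}

\subsection{Conclusion of the classification}

\begin{thm}\label{class}
A twisted tensor product is quadratic if and only if it is not of exceptional type. The quadratic twisted tensor products are exactly the Ore extensions and the algebras $T(\s,\d,s,p)$ of Theorems \ref{split}, \ref{reducible} and \ref{elliptic}.
\end{thm}

\begin{proof}
Ore extensions are quadratic. If $T$ is of split, reducible or elliptic type, then the corresponding theorem shows that the quadratic algebra $T(\s,\d,s,p)$ is a twisted tensor product. It maps onto $T$ and has the same Hilbert series, so it equals $T$.

If $T$ were both exceptional and quadratic, then $T/WT$ would be $\k\la x,w\ra/\la w^2\ra$. That algebra has dimension $5$ in degree $3$, whereas $T/WT$ has dimension $4$ there.
\end{proof}

When $\chr\k\neq2$, we obtain the list in Theorem \ref{introClass} by diagonalizing $\s$ in the reducible and elliptic cases. In (R4) and (E1), take $y_1=v/2$ and let $y_2,\dots,y_m$ span $\ker g$. In (R4), move $x$ so that $q\in S^2(\ker g)$, which makes $s=0$. In (E1), move $x$ by $s/2$.

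\begin{example}\label{missing}
Let $R=\k[x,y]$ and $W=\k y$. By Theorem \ref{split}, the relations
\[
wy=(x+\epsilon y)w,\qquad w^2=\kappa(x+\epsilon y)w
\]
define a quadratic twisted tensor product for all $\epsilon,\kappa\in\k$. The example in the Introduction is the case $\epsilon=\kappa=0$.

These algebras are of split type. In \cite[Theorem 1.4]{CG2}, the coefficients of $xz$ and $z^2$ in $zy$ are both zero, so no algebra listed there is of split type. The omission arises in the proof of \cite[Lemma 4.1]{CG2}. The change of basis that puts $\s$ in Jordan form also acts on $f$, and so it need not preserve the earlier normalization $f(y)=0$.

For $\epsilon=\kappa=0$, the algebra is not even isomorphic as a graded algebra to one listed in \cite{CG2}. It is not Koszul, by Corollary \ref{koszulList} below. Its bimodule $L$ is $\k[x,y,X]$, with $x$ and $y$ acting on the right as $X$ and $x$. So only $R$ commutes with $x$, and only the scalars in $R$ commute with $w$. Thus the centre is $\k$. The non-Koszul algebras of \cite{CG2} are elliptic, and $y^2$ is central in them.
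\end{example}

\begin{example}\label{infinite}
Let $n\geq2$, and choose arbitrary elements $c_i\in\k[W]_{i+1}$ for $i\ge0$. Let $\phi:R\to\k[W]$ be the $\k[W]$-linear map with $\phi(x^i)=c_i$. In Step 3 of the proof of Theorem \ref{split}, take $\s=1$ and use the product
\[
(r_1wr_2)(r_3wr_4)=r_1\phi(r_2r_3)wr_4.
\]
This product is associative, since $\k[W]$ is central. As in that proof, $R\oplus L$ is a twisted tensor product. It is of exceptional type and satisfies $wx^iw=c_iw$. Distinct sequences $(c_i)$ give distinct multiplications on $R\tsr\k[z]$, all with the same core.
\end{example}

\section{The Koszul property}\label{sec:koszul}

In this section and the next, $T$ is an arbitrary twisted tensor product. For a subspace $U\subseteq V$, the right ideal $UT$ is two-sided if and only if $zU\subseteq UT$. Equivalently,
\[
f(U)=0,\qquad\s(U)\subseteq U,\qquad\d_0(U)\subseteq UV.
\]
When $f\neq0$, we may replace $\d_0$ by $\d$ here. We call such a subspace \emph{stable}. A sum of stable subspaces is stable, so there is a largest one. From now on it is denoted by $U$.

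The core $B=T/UT$ is a twisted tensor product of $\k[V/U]$ and $\k[z]$ with no nonzero stable subspace. In Ore type, $U=V$ and $B=\k[z]$. In reducible and exceptional type, $U=W$. In split and elliptic type, $B$ has the same type as $T$.

\subsection{Reduction to the core}
Since $T$ is free as a left $\k[U]$-module and $B=\k\tsr_{\k[U]}T$, every graded right $T$-module $N$ satisfies
\begin{equation}\label{change}
\begin{aligned}
\RHom_T(\k,N)&\cong\RHom_B(\k,\RHom_T(B,N)),\\
\Ext_T(B,N)&\cong\Ext_{\k[U]}(\k,N).
\end{aligned}
\end{equation}

\begin{prop}\label{core}
There is an isomorphism of bigraded vector spaces
\[
\Ext_T(\k,\k)\cong\Ext_B(\k,\k)\tsr{\textstyle\bigwedge}U^*,
\]
where $U^*$ has bidegree $(1,1)$. Hence $T$ is Koszul if and only if $B$ is Koszul, and $\gldim T=\gldim B+\dim U$.
\end{prop}

\begin{proof}
Let $X=\RHom_T(B,\k)$. Then $H^j(X)=\bigwedge^jU^*$ lies in a single internal degree, so it is a direct sum of trivial $B$-modules. By \eqref{change}, morphisms $\k[-j]\to X$ in the derived category of $B$ correspond to elements of $\Ext^j_T(\k,\k)$. Taking the class that such a morphism defines in $H^j(X)$ corresponds to the restriction map
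\[
\Ext_T(\k,\k)\to\Ext_{\k[U]}(\k,\k)={\textstyle\bigwedge}U^*.
\]
This is an algebra homomorphism that is surjective in degree $1$, so it is surjective. Lifting a basis of each $H^j(X)$ gives a quasi-isomorphism $\bigoplus_jH^j(X)[-j]\to X$. Now apply $\RHom_B(\k,-)$.
\end{proof}

\subsection{Split cores}

\begin{prop}\label{splitcore}
Suppose $T$ is of type {\rm(S2)} and $U=0$. Then $n=2$, and $T$ is Koszul but not AS-regular. There is a nonzero $a\in T_1$ with $aw=0$.
\end{prop}

\begin{proof}
Let $y\in\ker D$. Then $\pi(y)\in W$ and $\pi(\pi(y))=\pi(y)\in W$, so $\pi(y)\in\ker D$. Thus $\ker D$ is stable, and hence zero. So $n=2$ and $W=\k y$ for some $y$.

The idempotent $\pi$ is not the identity, so its image is spanned by $x'=\pi(y)$. Therefore $s=\kappa x'$ with $\kappa\neq0$. In the basis $a=w-\kappa x'$, $w$, $b=w-\kappa y$ of $T_1$, the relations are
\[
aw=0,\qquad wb=0,\qquad ab=ba-wa-bw.
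\]
For the order $a>w>b$, the only overlap is $awb$, and it resolves. So $T$ is Koszul by (F1).

Let $I$ be the space of quadratic relations. The dual of $T^!_3$ is $(I\tsr T_1)\cap(T_1\tsr I)$. It is one-dimensional and contains $a\tsr w\tsr b$. Hence the product $T_1^!\times T_2^!\to T_3^!$ has rank one, and $T^!$ is not Frobenius. By (F2), $T$ is not AS-regular.
\end{proof}

\subsection{Elliptic cores}
Let $T$ be of elliptic type, with $P$ and $Q$ as in the proof of Theorem \ref{elliptic}. The subalgebra $Q$ is generated by $Q_1=W\oplus\k w$, and its Hilbert series is $(1-t)^{-n}$. So its space of quadratic relations has dimension $\binom n2$.

In case (E2), write $\d(y)=a_0(y)q+\gamma(y)$, where $a_0\in W^*$ and $\gamma:W\to S^2W$. Define $a_j\in W^*$ and $b_j\in\k$ by
\begin{equation}\label{ab}
a_{j+1}(y)=\gamma(y)(a_j),\qquad b_0=0,\qquad b_{j+1}=b_j^2+p(a_j).
\end{equation}

\begin{lemma}\label{sym}
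Suppose $T$ is of elliptic type and $U=0$.
\begin{enumerate}
\item Every quadratic relation of $Q$ is a symmetric tensor.
\item If $a,b\in T_1$ are nonzero and $ab=0$, then $a\in Q_1$ and $b\in\k a$.
\item If $Q_1\tsr\overline\k$ contains a nonzero element of square zero, then so does $Q_1$. In case {\rm(E1)} this happens if and only if $p=0$. In case {\rm(E2)} it happens if and only if some $y\in W$ satisfies $a_j(y)=b_j$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (E1), the subspace $\ker g$ is stable, and hence zero. So $n=2$, $s=0$ and $p=hy_1^2$ for some $h\in\k$. The only quadratic relation of $Q$ is $w^2-hy_1^2$. It is symmetric, and it has rank one only if $h=0$. This proves (1) and (3) in this case.

Consider case (E2). The element $s$ commutes with $w$, so $s\in U$ and $s=0$. Let $N\subseteq S^2W$ be the span of $p$ and $\gamma(W)=\d(W')$. Then $\d(N)=0$. For $a\in W^*$, let $\partial_a$ be the derivation of $\k[W]$ that extends $a$. Extend $\gamma$ to a derivation of $\k[W]$ as well. Then $\d=q\partial_{a_0}+\gamma$ on $\k[W]$. Since $q$ is transcendental over $\k[W]$, we get $\partial_{a_0}N=0$ and $\gamma(N)=0$.

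We claim that $\partial_{a_j}N=0$ for all $j$. Assume this for $a_j$, and let $r\in N$. In a basis $y_i$ of $W$ we have
\[
\sum_i\gamma(y_i)\,\frac{\partial r}{\partial y_i}=0.
\]
Substitute $y\mapsto y+\epsilon a_j(y)$, where $\epsilon$ is an indeterminate. The linear forms $\partial r/\partial y_i$ do not change, because $\partial_{a_j}r=0$. The form $\gamma(y_i)\in N$ becomes $\gamma(y_i)+\epsilon^2a_{j+1}(y_i)$. The coefficient of $\epsilon^2$ therefore gives $\partial_{a_{j+1}}r=0$, and the claim follows.

Let $U_0=\bigcap_j\ker a_j$, and let $y\in U_0$. The quadratic form $\d(y)=\gamma(y)$ vanishes at every $a_j$, and it is killed by every $\partial_{a_j}$. So it vanishes on the span of the $a_j$, which means that $\d(y)\in U_0W$. Thus $U_0$ is stable, and hence zero. The $a_j$ therefore span $W^*$. By the claim, every element of $N$ has all partial derivatives zero, and so is a linear combination of the $y_i^2$.

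Consequently the following relations of $Q$ are symmetric tensors, where each $y_i^2$ is lifted to $y_i\tsr y_i$:
\[
y_iy_k+y_ky_i\quad(i<k),\qquad wy+yw+\gamma(y)\quad(y\in W'),\qquad w^2+p.
\]
They span a space of dimension $\binom{n-1}2+(n-2)+1=\binom n2$. This proves (1).

A nonzero element of square zero in $Q_1\tsr\overline\k$ is a multiple of some $w+y$ with $y\in W\tsr\overline\k$. We have
\[
(w+y)^2=a_0(y)q+\bigl(\gamma(y)+y^2+p\bigr).
\]
The bracket is a linear combination of squares, so it is zero if and only if it vanishes at every $a_j$. Hence $(w+y)^2=0$ if and only if $a_0(y)=0$ and $a_{j+1}(y)=a_j(y)^2+p(a_j)$ for all $j$. These equations say that $a_j(y)=b_j$ for all $j$. Since $b_j\in\k$ and the $a_j$ span $W^*$, any solution lies in $W$. This proves (3).

It remains to prove (2), in both cases. Since $T$ is free over the domain $R$, we have $a\notin V$. So we may write $a=w+v_1$ and $b=\mu w+v_2$, with $v_1,v_2\in V$. The coefficient of $wx$ in $ab$ gives $v_2\in W$. The coefficient of $w$ then gives $\mu(s+v_1)+\s(v_2)=0$. As $\s$ is injective and $b\neq0$, we get $\mu\neq0$ and $v_1\in W$. So $a\tsr b$ is a relation of $Q$. It is symmetric by (1), and hence $b\in\k a$.
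\end{proof}

The alternating words show that $T$ is free as a left $Q$-module. Put
\[
M=T/VT=\k\tsr_RT,\qquad M'=T/Q_1T=\k\tsr_QT.
\]
These are the quotients of $T/P_+T=\k\la x,w\ra/\la x^2,w^2\ra$ by the right ideals generated by $x$ and by $w$, respectively. Hence there are exact sequences of right $T$-modules
\begin{equation}\label{ses}
0\to M'(-1)\to M\to\k\to0,\qquad 0\to M(-1)\to M'\to\k\to0.
\end{equation}

The first half of the next proof is the familiar base-point argument for graded Clifford algebras; compare \cite{AL,LB}.

\begin{prop}\label{ellcore}
Suppose $T$ is of elliptic type, $U=0$, and no nonzero element of $T_1$ has square zero. Then $Q$ is Koszul and AS-regular of dimension $n$, and $T$ is Koszul.
\end{prop}

\begin{proof}
Let $Q'$ be the quadratic algebra defined by the quadratic relations of $Q$. By Lemma \ref{sym}(1), its dual $Q^!$ is commutative. It is the quotient of a polynomial ring in $n$ variables by $\binom{n+1}2-\binom n2=n$ quadrics. The common zeros of these quadrics are the elements of square zero in $Q_1\tsr\overline\k$. By Lemma \ref{sym}(3), the only one is $0$. By (F1)--(F3), $Q'$ is Koszul and AS-regular of dimension $n$, with Hilbert series $(1-t)^{-n}$. It maps onto $Q$, so $Q'=Q$.

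Since $T$ is free as a left module over $R$ and over $Q$, we have
\[
\Ext_T(M,\k)\cong\Ext_R(\k,\k),\qquad\Ext_T(M',\k)\cong\Ext_Q(\k,\k).
\]
The first sequence in \eqref{ses} places $\Ext^i_T(\k,\k)$ between $\Ext^{i-1}_T(M'(-1),\k)$ and $\Ext^i_T(M,\k)$ in an exact sequence. Both of these lie in internal degree $i$. So $T$ is Koszul.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{koszul}
For a twisted tensor product $T$ with core $B$, the following are equivalent:
\begin{enumerate}
\item $T$ is Koszul;
\item $T$ has finite global dimension;
\item no nonzero element of $B_1$ has square zero.
\end{enumerate}
If these conditions hold, then $\gldim T=n+1$.
\end{thm}

\begin{proof}
If $T$ is Koszul, then $T^!$ has Hilbert series $(1+t)^{n+1}$ by (F1). So $\gldim T=n+1$.

Suppose $a\in B_1$ is nonzero and $a^2=0$. Evaluation at $a$ defines a surjection from $B^!$ onto a polynomial ring in one variable. So $B^!$ is infinite-dimensional, and $\gldim B=\infty$ by (F1). By Proposition \ref{core}, $\gldim T=\infty$. Thus (2) implies (3).

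Assume (3). By Proposition \ref{core}, it suffices to show that $B$ is Koszul. In Ore type, $B=\k[z]$. In reducible type, $B=C(\alpha,\beta)$, and Lemma \ref{plane} applies. The core cannot be of exceptional type or of type (S1), since then $w^2=0$ in $B$. The remaining cases are Propositions \ref{splitcore} and \ref{ellcore}.
\end{proof}

\begin{cor}\label{koszulList}
Let $T$ be a twisted tensor product.
\begin{enumerate}
\item If $T$ is of Ore or reducible type, then $T$ is Koszul. If $T$ is of exceptional type, then it is not.
\item If $T$ is of split type, then $T$ is Koszul if and only if $s\notin W$.
\item If $T$ is of type {\rm(E1)}, then $T$ is Koszul if and only if $p(g)\neq0$.
\item If $T$ is of type {\rm(E2)}, then $T$ is Koszul if and only if the linear system $a_j(y)=b_j$, $j\ge0$, defined by \eqref{ab}, has no solution $y\in W$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) follows from Proposition \ref{core}, Lemma \ref{plane} and Theorem \ref{class}.

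For (2), note that the condition $s\in W$ is unaffected by moving $x$. If $s\in W$, then $\s(s)=s$ and $s$ commutes with $w$. So $s\in U$, and $w^2=0$ in $B$. If $s\notin W$, then $B$ is of type (S2), and Proposition \ref{splitcore} applies.

In (3) we have $U=\ker g$. In $B$ the relations become $wy_1+y_1w=q$ and $w^2=p(g)y_1^2$. By Lemma \ref{sym}(2), a nonzero element of square zero in $B_1$ is a multiple of some $w+\mu y_1$. Now $(w+\mu y_1)^2=\mu q+(\mu^2+p(g))y_1^2$, and this vanishes exactly when $\mu=p(g)=0$.

In (4) we have $a_0(U)=0$ and $\gamma(U)\subseteq UW$. By induction, every $a_j$ vanishes on $U$. So the $a_j$ and $b_j$ induce the corresponding data for $B$, and Lemma \ref{sym} applies.
\end{proof}

\section{Artin--Schelter regularity}\label{sec:AS}

All twisted tensor products have finite GK dimension. By Theorem \ref{koszul}, those of finite global dimension are Koszul. It remains to decide the condition on $\Ext_T(\k,T)$. We first reduce this question to the core.

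\begin{prop}\label{inj}
If $T$ is AS-regular, then $\s$ is injective on $\ker f$.
\end{prop}

\begin{proof}
By Theorem \ref{koszul} and (F2), the algebra $\Lambda=T^!$ is Frobenius. Let $\zeta\in\Lambda_1=T_1^*$ vanish on $V$ and satisfy $\zeta(z)=1$. The space $\Lambda_2$ is dual to the space of quadratic relations. For $\xi\in\Lambda_1$, both $\zeta\xi$ and $\xi\zeta$ vanish on the commutators of $R$. On the relation $zv-\d_0(v)-\s(v)z-f(v)z^2$, they take the values
\[
\xi(v-f(v)z)\qquad\text{and}\qquad-\xi(\s(v)+f(v)z),
\]
respectively. The first formula shows that $\zeta\Lambda_1$ is the whole $n$-dimensional space of functionals that vanish on the commutators. Hence $\Lambda_1\zeta\subseteq\zeta\Lambda_1$, and so $\Lambda\zeta\subseteq\zeta\Lambda$.

Left and right multiplication by $\zeta$ are adjoint for the Frobenius form, so they have the same rank. Thus $\Lambda\zeta=\zeta\Lambda$, and $\dim\Lambda_1\zeta=n$. By the second formula, the map $v\mapsto\s(v)+f(v)z$ is injective.
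\end{proof}

\begin{prop}\label{AScore}
Suppose $\s$ is injective on $U$. Then $T$ is AS-regular if and only if $B$ is AS-regular.
\end{prop}

\begin{proof}
Let $d=\dim U$. For $u\in U$ we have $\s(u)z=zu-\d_0(u)\in T_1U$. Since $\s(U)=U$, it follows that $UT=TU$. A lift of a basis of $B=T/TU$ therefore generates $T$ as a right $\k[U]$-module, and by Hilbert series it is a basis. By \eqref{change}, $\Ext^j_T(B,T)=0$ for $j\neq d$, and
\[
E=\Ext^d_T(B,T)\cong(T/TU)(d)=B(d)
\]
as left $T$-modules.

The right action of $B$ on $E$ comes from the identification $B=\End_T(B_T)$. The module $B_T$ has a finite resolution by finitely generated free modules, induced from the Koszul complex of $\k[U]$. The functor $\RHom_T(-,T)$ is a duality on such complexes. So it identifies $B$ with the opposite of the endomorphism ring of the left module $E\cong B(d)$. Thus $B$ acts on $E$ by right multiplication twisted by an automorphism, and $E\cong B(d)$ as a right $B$-module too.

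Now \eqref{change} gives $\Ext_T^{i+d}(\k,T)\cong\Ext^i_B(\k,B)(d)$ for all $i$. Together with Proposition \ref{core}, this proves the result.
\end{proof}

\begin{prop}\label{ASell}
If $T$ is of elliptic type and Koszul, and $U=0$, then $T$ is AS-regular.
\end{prop}

\begin{proof}
By Theorem \ref{koszul} and Proposition \ref{ellcore}, both $R$ and $Q$ are AS-regular of dimension $n$. Since $\s$ is an automorphism of $P$, we have $P_+T=TP_+$. So the alternating words generate $T$ as a right $P$-module, and by Hilbert series they form a basis. Hence $T$ is also free as a right module over $R$ and over $Q$.

It follows that $\Ext_T(M,T)=\Ext_R(\k,T)$ and $\Ext_T(M',T)=\Ext_Q(\k,T)$ are concentrated in homological degree $n$. There they are the left modules $(T/TV)(n)$ and $(T/TQ_1)(n)$. Both $T/TV$ and $T/TQ_1$ have Hilbert series $(1-t)^{-1}$.

The first sequence in \eqref{ses} shows that $\Ext^i_T(\k,T)=0$ for $i\ne n,n+1$. It also gives an exact sequence
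\[
0\to\Ext_T^n(\k,T)\to(T/TV)(n)\to(T/TQ_1)(n+1)\to\Ext^{n+1}_T(\k,T)\to0.
\]
So $\Ext_T^{n+1}(\k,T)$ is generated by its component of degree $-n-1$. That component is one-dimensional and is killed by $Q_1$. The second sequence in \eqref{ses} shows in the same way that it is killed by $V$. Since $Q_1+V=T_1$, we obtain $\Ext_T^{n+1}(\k,T)\cong\k(n+1)$. Comparing Hilbert series in the displayed sequence now gives $\Ext^n_T(\k,T)=0$.
\end{proof}

\begin{thm}\label{AS}
A twisted tensor product $T$ with core $B=T/UT$ is AS-regular if and only if $\s$ is injective on $U$ and the product of two nonzero elements of $B_1$ is never zero. Explicitly:
\begin{enumerate}
\item in Ore type, $T$ is AS-regular if and only if $\s$ is invertible;
\item in type {\rm(R1)}, $T$ is AS-regular if and only if $p\notin WR$;
\item in types {\rm(R3)}, {\rm(R4)} and {\rm(R5)}, $T$ is always AS-regular;
\item in elliptic type, $T$ is AS-regular if and only if it is Koszul;
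\item in type {\rm(R2)}, in split type and in exceptional type, $T$ is never AS-regular.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{inj} and \ref{AScore}, $T$ is AS-regular if and only if $\s$ is injective on $U$ and $B$ is AS-regular. We check that $B$ is AS-regular exactly when it has no relation $ab=0$ with $a,b\in B_1$ nonzero.

This is clear for $B=\k[z]$, and in reducible type it is Lemma \ref{plane}(2). If $B$ is of exceptional type or of type (S1), then $w^2=0$ in $B$, and $B$ has infinite global dimension. If $B$ is of type (S2), then Proposition \ref{splitcore} shows that it has such a relation and is not AS-regular. If $B$ is elliptic, then Lemma \ref{sym}(2) shows that it has such a relation if and only if $B_1$ has a nonzero element of square zero. In that case Theorem \ref{koszul} and Proposition \ref{ASell} give the result.

The list follows. In Ore type, $U=V$. In reducible type, $U=W$, and $\s|_W$ is injective except in type (R2). The core $C(\alpha,\beta)$ is AS-regular if and only if $\beta\neq0$, that is, $p\notin WR$. In types (R3)--(R5) we have $\alpha=0$, so $\beta\neq0$ by admissibility. In elliptic type, $\s|_W$ is always injective.
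\end{proof}

\end{document}
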